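\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbN}{\mathbb{N}}\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fra}{\mathfrak{a}}\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frg}{\mathfrak{g}}\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frn}{\mathfrak{n}}\newcommand{\frp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
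\newcommand{\sA}{\mathscr{A}}\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}\newcommand{\ol}{\overline}
\DeclareMathOperator{\Li}{Li}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Sp}{Sp}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Finite differences and $p$-adic polylogarithms]
{Finite Differences and the $p$-adic Polylogarithm Formula
for Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short, self-contained proof of the theorem of Bannai,
Hagihara, Yamada and Yamamoto which writes the values at all integers of
$p$-adic Hecke $L$-functions of a totally real field in terms of $p$-adic
polylogarithms. The proof rests on one estimate for finite differences and one
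computation of a local degree. It needs no Shintani decomposition, no integral
representation of a zeta function, and no comparison of the polylogarithm with
a separately constructed measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec: intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $p$ be a prime and $k$ an integer. Deleting from the classical
polylogarithm the terms whose index is divisible by $p$ leaves the series
\[
  \Li^{(p)}_k(t)=\sum_{n\geq1,\ p\nmid n}\frac{t^n}{n^k}.
\]
By work of Coleman \cite{Col82} and Deligne \cite{Del89}, it continues rigid
analytically to the region $|1-t|_p\geq 1$. It therefore has a value at each
root of unity whose order is not a power of $p$, and these values compute the
Kubota--Leopoldt $L$-functions. To state the formula, fix embeddings of
$\ol\bbQ$ into $\bbC$ and $\bbC_p$, and write $x\in\bbZ_p^\times$ as
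$\omega_p(x)\langle x\rangle$ with $\omega_p(x)$ a root of unity and
$\langle x\rangle\in1+2p\bbZ_p$.

\begin{theorem}[Koblitz \cite{Kob79} for $k=1$, Coleman \cite{Col82}]
\label{thm: Coleman}
Let $\chi$ be a primitive Dirichlet character whose conductor $N$ is not a
power of $p$, and $\xi$ a root of unity of order $N$. With
$g(\chi,\xi)=\sum_{b\bmod N}\chi(b)\xi^{-b}$, every $k\in\bbZ$ satisfies
\[
  L_p(\chi\omega_p^{1-k},k)=\frac{g(\chi,\xi)}{N}
  \sum_{b\in(\bbZ/N\bbZ)^\times}\chi(b)^{-1}\Li^{(p)}_k(\xi^b).
\]
\end{theorem}

Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY22} extended this formula to
a totally real field $F$ of any degree $g$. They replace $\bbG_m$ by the
disjoint union $\bbT$ of the tori $\bbT^\fra=\Hom(\fra,\bbG_m)$, where $\fra$
runs over the nonzero fractional ideals. The group $F_+^\times$ of totally
positive elements acts on $\bbT$. Fix a finite extension $K\subset\bbC_p$ of
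$\bbQ_p$, and let $\wh U_K$ be the rigid analytic space obtained from the
$p$-adic completions of these tori by removing the residue discs of the
identities. Their \emph{$p$-adic polylogarithm} is an equivariant class
\[
  \Li^{(p)}_k(t)\in H^{g-1}\bigl(\wh U_K/F_+^\times,\sO_{\wh U_K}\bigr).
\]
The stabilizer $\Delta_\xi$ of a torsion point $\xi$ of $\wh U_K$ is free
abelian of rank $g-1$, so the class has a value $\Li^{(p)}_k(\xi)$ in
$H^{g-1}(\Delta_\xi,K(\xi))\cong K(\xi)$.

Let $\chi$ be a primitive character of the narrow ray class group
$\Cl^+_F(\frg)$. We write $\chi\omega_p^j$ for the primitive character attached
to $\frn\mapsto\chi(\frn)\omega_p(N\frn)^j$. For $\frg\neq(1)$, the $p$-adic
$L$-function $L_p(\chi,s)$ of Barsky \cite{Bar78}, Cassou-Nogu\`es \cite{CN79}
and Deligne--Ribet \cite{DR80} is the analytic function on $\bbZ_p$ with
\begin{equation}\label{eq: interpolation}
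  L_p(\chi,-n)=L(\chi\omega_p^{-n-1},-n)
  \prod_{\frp\mid p}\bigl(1-\chi\omega_p^{-n-1}(\frp)N\frp^{n}\bigr)
\end{equation}
for all $n\in\bbN=\{0,1,2,\dots\}$. It is unique because $-\bbN$ is dense in
$\bbZ_p$. The aim of this article is a simpler proof of the main result of
\cite{BHYY22}, which is the following.

\begin{theorem}[=Theorem \ref{thm: main} and Corollary \ref{cor: main}]
\label{thm: intro}
Assume that the conductor $\frg$ of $\chi$ divides no power of $(p)$. Let
$\xi$ be a primitive $\frg$-torsion point of any of the tori $\bbT^\fra$.
Then every $k\in\bbZ$ satisfies
\begin{align*}
  L_p(\chi\omega_p^{1-k},k)
  &=\sum_{\eta\in\sT_0[\frg]}c_\chi(\eta)\Li^{(p)}_k(\eta)\\
  &=\frac{g(\chi,\xi)}{N\frg}\sum_{\frb\in\Cl_F^+(\frg)}
    \chi(\frb)^{-1}\Li^{(p)}_k(\xi^\frb).
\end{align*}
Here $\sT_0[\frg]$ is the set of $F_+^\times$-orbits of primitive
$\frg$-torsion points, $g(\chi,\xi)=N\frg\cdot c_\chi(\xi)$ is a Gauss sum, and
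$\xi^\frb$ is the restriction of $\xi$ to $\fra\frb$ for an integral
representative $\frb$.
\end{theorem}

The only earlier proof known to us is the one in \cite{BHYY22}. Besides finite
Fourier inversion, which we keep, it has three parts. We replace the first two
and remove the third.

\begin{enumerate}
\item It takes from \cite{Yam10} and \cite{BHYY23} a cocycle relation for
cones, the existence of a Shintani decomposition, a modification of the
decomposition adapted to $\xi$, and the resulting description of
$H^{g-1}(\Delta_\xi,K(\xi))$. We use instead an arbitrary cycle representing
the fundamental class of a real torus. Such a cycle can be formed on any
nonempty $\Delta_\xi$-stable set of vertices, so there is nothing to adapt.
The two identities for cones that we need come from the same local degree
(Proposition \ref{prop: degree}).

\item It quotes Shintani's formula for the zeta function of a cone at
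nonpositive integers, whose usual proof goes through a multiple Mellin
transform. We multiply the Dirichlet series by the denominator of the
generating function. The product converges at the integer in question, and
there it is a finite sum (Proposition \ref{prop: difference}).

\item It builds measures on $\fra\otimes\bbZ_p$ by Mahler's theorem, transfers
them to $\Cl_F^+(p^\infty)$, and compares their moments with the polylogarithm
by a differential equation and a limiting argument. We let the coefficient of
the polylogarithm be any continuous function $f$ of the norm, in place of
$x^{-k}$. For $f=\omega_p^{-k}\langle\,\cdot\,\rangle^{-s}$, the sum in
Theorem \ref{thm: intro} then has the property which defines
$L_p(\chi\omega_p^{1-k},s)$, and it remains only to put $s=k$.
\end{enumerate}

No result of \cite{BHYY22}, \cite{BHYY23}, \cite{Shi76} or \cite{Yam10} is
assumed. The existence of the polylogarithm class and the existence of
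$L_p(\chi,s)$ are both proved along the way. We do not treat the
polylogarithms of nonparallel weight or the measure on $\Cl_F^+(p^\infty)$,
which \cite{BHYY22} also constructs but which do not occur in the theorem.

Each of our tools has a history. The use of cones is due to Shintani
\cite{Shi76}. The formula in Proposition \ref{prop: difference} is due to him
and Cassou-Nogu\`es \cite{CN79}. Our proof of it is a version in several
variables of Euler's transformation of series (see \cite{Son94} for the Riemann
zeta function). The closest work here is that of de Crisenoy and Essouabri
\cite{CE05}, who continue more general twisted series without integrals, by a
shift of the summation index and several inductions. Deducing congruences from
the coefficients of a rational function, as in Lemma \ref{lem: continuation},
is the method of \cite{AF72}, \cite{Bar78}, \cite{CN79} and \cite{Kat81}, and a
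case of that lemma is \cite[Lemma 3.3]{BHYY22}. Signed fundamental domains were
obtained from degree theory by Diaz y Diaz and Friedman \cite{DF14}, and were
tied to the homology of the unit group by Charollois, Dasgupta and Greenberg
\cite{CDG15}. Proposition \ref{prop: degree} applies their ideas to an
arbitrary set of vertices. The perturbation which selects the faces of a cone
is that of Yamamoto \cite{Yam10} and Colmez \cite{Clz24}. For a construction of
$p$-adic $L$-functions without cones see \cite{BKL18}, and for its relation to
Shintani's method see \cite{Bez26}. Our contribution is to shorten and combine
these arguments into a direct proof of Theorem \ref{thm: intro}.

\tableofcontents

In \S\ref{sec: Lerch} we pass from Hecke $L$-functions to Lerch zeta functions
and prove the two identities for cones. In \S\ref{sec: polylog} we prove the
estimate for finite differences and construct the polylogarithm. In
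\S\ref{sec: main} we evaluate it at torsion points and deduce
Theorem \ref{thm: intro}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lerch Zeta Functions and the Fundamental Cycle}\label{sec: Lerch}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prepare the reduction of a Hecke $L$-function to sums over
cones. We number the real embeddings $\tau_1,\dots,\tau_g$ of $F$ and use them
to identify $F\otimes\bbR$ with $\bbR^g$, whose standard basis is
$e_1,\dots,e_g$. A subscript $+$ selects the elements with all coordinates
positive, and $\Delta$ is the group of totally positive units.

For $\alpha\in\fra_+$, let $N_\fra(\alpha)$ be the norm of the integral ideal
$\fra^{-1}\alpha$. It is the determinant of $\alpha\colon\cO_F\to\fra$ with
respect to fixed $\bbZ$-bases of the same orientation. Hence $N_\fra(\alpha)$
modulo an integer $q$ depends only on $\alpha$ modulo $q\fra$.

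\subsection{From Hecke $L$-functions to Lerch Zeta Functions}

This subsection follows \cite[\S2.1]{BHYY22}, with a weight $\phi$ inserted.
A torsion point of $\bbT^\fra$ is a character
$\xi\colon\fra\to\ol\bbQ^\times$ of finite order. An element $x\in F_+^\times$
sends a character $\xi$ of $x\fra$ to the character
$\xi^x(\alpha)=\xi(x\alpha)$ of $\fra$. The stabilizer $\Delta_\xi$ of a
torsion point is a subgroup of finite index in $\Delta$. The point $\xi$ of
$\bbT^\fra$ is \emph{$\frg$-torsion} if it is trivial on $\frg\fra$. It is
\emph{primitive} if in addition it is not $\frg'$-torsion for any integral
ideal $\frg'\supsetneq\frg$. We let $\sT_0[\frg]$ be the finite set of
$F_+^\times$-orbits of primitive $\frg$-torsion points of $\bbT$.

Let $\chi$ be primitive of conductor $\frg$, extended by zero to the integral
ideals not prime to $\frg$. The rule $\chi_\fra(\alpha)=\chi(\fra^{-1}\alpha)$
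for $\alpha\in\fra_+$ defines a function on $\fra/\frg\fra$. For a
$\frg$-torsion point $\xi$ of $\bbT^\fra$, put
\[
  g(\chi,\xi)\coloneqq\sum_{\beta\in\fra/\frg\fra}\chi_\fra(\beta)\xi(-\beta),
  \qquad c_\chi(\xi)\coloneqq\frac{g(\chi,\xi)}{N\frg}.
\]
These numbers depend only on the orbit of $\xi$, because
$\chi_{x\fra}(x\beta)=\chi_\fra(\beta)$.

\begin{definition}
A \emph{weight} is a locally constant function
$\phi\colon\bbZ_p\to\ol\bbQ\cap\bbQ_p$. For a weight $\phi$ and a torsion point
$\xi$ of $\bbT^\fra$, the weighted Hecke $L$-function and Lerch zeta function
are
\begin{align*}
  L(\chi,\phi,s)&\coloneqq\sum_{\frn\subset\cO_F}
     \chi(\frn)\phi(N\frn)N\frn^{-s},\\
  \cL(\xi,\phi,s)&\coloneqq\sum_{\alpha\in\Delta_\xi\backslash\fra_+}
     \xi(\alpha)\phi(N_\fra(\alpha))N_\fra(\alpha)^{-s}.
\end{align*}
\end{definition}

Both series converge absolutely for $\Re s>1$, by comparison with the Dedekind
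zeta function.

\begin{proposition}\label{prop: Fourier}
For $\Re s>1$ we have
\[
  L(\chi,\phi,s)=\sum_{\xi\in\sT_0[\frg]}c_\chi(\xi)\cL(\xi,\phi,s).
\]
\end{proposition}

\begin{proof}
Suppose that $\xi$ is $\frg'$-torsion with $\frg'\supsetneq\frg$. As $\chi$ is
primitive, some $\gamma\in\cO_{F+}$ prime to $\frg$ satisfies
$\gamma\equiv1\bmod\frg'$ and $\chi((\gamma))\neq1$. The substitution
$\beta\mapsto\gamma\beta$ gives $c_\chi(\xi)=\chi((\gamma))c_\chi(\xi)$, so
$c_\chi(\xi)=0$. Fourier inversion on $\fra/\frg\fra$ therefore reads
$\chi_\fra=\sum_\xi c_\chi(\xi)\xi$, with $\xi$ primitive.

Each nonzero integral ideal occurs exactly once as $\fra^{-1}\alpha$, where
$\fra$ runs over representatives of the narrow ideal classes and $\alpha$ over
$\Delta\backslash\fra_+$. Insert the expansion of $\chi_\fra(\alpha)$ into
$L(\chi,\phi,s)$, and collect the characters into $\Delta$-orbits. These orbits
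correspond to the elements of $\sT_0[\frg]$. For the orbit of $\xi$, the sums
over $\Delta/\Delta_\xi$ and over $\Delta\backslash\fra_+$ combine into the sum
over $\Delta_\xi\backslash\fra_+$.
\end{proof}

\subsection{The Fundamental Cycle}\label{subsec: cycle}

For $\ba=(\alpha_1,\dots,\alpha_g)\in F_+^g$, let $\sgn(\ba)\in\{0,\pm1\}$ be
the sign of $\det(\tau_i(\alpha_j))$ and let
$\sigma_\ba=\sum_i\bbR_{\geq0}\alpha_i$. Put
\[
  \breve\sigma_\ba\coloneqq\{x\in\bbR^g_+\mid
    x-\delta e_g\in\sigma_\ba\text{ for all small }\delta>0\},
  \qquad
  w_\ba\coloneqq\sgn(\ba)\mathbf 1_{\breve\sigma_\ba}.
\]
Then $w_{u\ba}(ux)=w_\ba(x)$ for $u\in F_+^\times$, since $ue_g$ is a positive
multiple of $e_g$.

Call a hyperplane \emph{rational} if it is spanned by elements of $F$. It then
has an equation $\Tr(\gamma x)=0$ with $\gamma\in F^\times$, and it does not
contain $e_g$ because $\Tr(\gamma e_g)=\tau_g(\gamma)\neq0$. So if
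$\sgn(\ba)\neq0$, we have $e_g=\sum_ic_i\alpha_i$ with all $c_i\neq0$ and at
least one $c_i>0$. It follows that
\begin{equation}\label{eq: half-open}
  \breve\sigma_\ba=J_1\alpha_1+\dots+J_g\alpha_g,\qquad
  J_i=\begin{cases}(0,\infty)&\text{if }c_i>0,\\
                   [0,\infty)&\text{if }c_i<0.\end{cases}
\end{equation}

Let $X=\bbR_+^g/\bbR_+$ be the space of rays, oriented as the interior of the
simplex with ordered vertices $e_1,\dots,e_g$. The logarithm identifies $X$ with
a real vector space of dimension $g-1$, on which $F_+^\times$ acts by
translations. Let $\Gamma\subset\Delta$ have finite index. By Dirichlet's unit
theorem, $Y=\Gamma\backslash X$ is a compact oriented torus with universal
covering $\pi\colon X\to Y$.

Let $V\subset F_+$ be any nonempty $\Gamma$-stable set. Let $C_\bullet(V)$ be
the complex with $C_r(V)=\bbZ[V^{r+1}]$ and the simplicial boundary. A tuple
$\ba=(\alpha_0,\dots,\alpha_r)$ gives a singular simplex $[\ba]$ of $X$, which
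sends the point with barycentric coordinates $(y_i)$ to the ray through
$\sum y_i\alpha_i$. This defines a $\Gamma$-equivariant chain map from
$C_\bullet(V)$ to the singular complex $S_\bullet(X)$. Both complexes are free
$\bbZ[\Gamma]$-resolutions of $\bbZ$, since $\Gamma$ acts freely, $V$ is
nonempty and $X$ is contractible. An augmentation-preserving map between free
resolutions is a homotopy equivalence \cite[I.7.5]{Bro82}. Taking coinvariants,
we get a homotopy equivalence
\begin{equation}\label{eq: equivalence}
  C_\bullet(V)_\Gamma\longrightarrow S_\bullet(X)_\Gamma=S_\bullet(Y).
\end{equation}

\begin{definition}
A \emph{fundamental cycle} for $(\Gamma,V)$ is a finite sum
$z=\sum_{\ba\in V^g}z_\ba\ba$, with $z_\ba\in\bbZ$, whose image in
$C_{g-1}(V)_\Gamma$ is a cycle corresponding under \eqref{eq: equivalence} to
the fundamental class of $Y$.
\end{definition}

Fundamental cycles exist because \eqref{eq: equivalence} is an isomorphism on
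homology.

\begin{proposition}\label{prop: degree}
Let $\alpha_0,\dots,\alpha_g\in F_+$, and let $z$ be a fundamental cycle for
$(\Gamma,V)$. For all $x\in\bbR_+^g$ we have
\begin{align}
  \sum_{j=0}^g(-1)^j
    w_{(\alpha_0,\dots,\alpha_{j-1},\alpha_{j+1},\dots,\alpha_g)}(x)&=0,
    \label{eq: cocycle}\\
  \sum_{\e\in\Gamma}\sum_{\ba}z_\ba w_\ba(\e x)&=1.\label{eq: domain}
\end{align}
\end{proposition}

\begin{proof}
Suppose first that $x$ lies in no rational hyperplane. The same then holds for
all $\e x$. For $\ba\in F_+^g$, the simplex $[\ba]$ misses these rays if
$\sgn(\ba)=0$. Otherwise it is an embedding with orientation $\sgn(\ba)$ whose
boundary misses them. Its class in the local homology group
$H_{g-1}(X,X\setminus\{x\})=\bbZ$ is therefore $w_\ba(x)$. The boundary of
$[(\alpha_0,\dots,\alpha_g)]$ has class zero, which is \eqref{eq: cocycle}.
Likewise, by excision, the class of $\pi\circ[\ba]$ in
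$H_{g-1}(Y,Y\setminus\{\pi(x)\})=\bbZ$ is the signed number of preimages of
$\pi(x)$, namely $\sum_\e w_\ba(\e x)$. The fundamental class has image $1$ in
this group, which is \eqref{eq: domain}.

Now let $x$ be arbitrary. Each cone has compact image in $X$ and $\Gamma$ acts
properly, so near $x$ each identity involves only finitely many of the
functions $w$. By \eqref{eq: half-open}, each of them has the same value at $x$
and at $x-\delta e_g$ for small $\delta>0$. There are countably many rational
hyperplanes and none contains $e_g$, so we may choose $\delta$ such that
$x-\delta e_g$ lies in none of them. The first case then applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite Differences and the $p$-adic Polylogarithms}
\label{sec: polylog}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we attach a series to each cone and multiply it by its
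denominator. This one operation gives both the complex and the $p$-adic
continuation.

\subsection{The Series of a Cone}

Let $\sA_\fra$ be the set of elements of $\fra_+$ which are not divisible in
$\fra$ by any integer greater than $1$. It generates the group $\fra$. We give
the space $C(\bbZ_p,\bbQ_p)$ of continuous functions the supremum norm. The
weights are dense in it.

\begin{definition}\label{def: series}
For $f\in C(\bbZ_p,\bbQ_p)$ and $\ba\in\sA_\fra^g$, define the formal series
\[
  \Li_{f,\ba}(t)\coloneqq\sum_{\alpha\in\fra_+}
     w_\ba(\alpha)f(N_\fra(\alpha))\,t^\alpha.
\]
For a weight $\phi$ and a torsion point $\xi$ of $\bbT^\fra$, define the
Dirichlet series
\[
  \zeta_\ba(\xi,\phi,s)\coloneqq\sum_{\alpha\in\fra_+}
     w_\ba(\alpha)\xi(\alpha)\phi(N_\fra(\alpha))N_\fra(\alpha)^{-s}.
\]
\end{definition}

By a polynomial we mean a finite linear combination of the monomials
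$t^\alpha$. It is evaluated at $\xi$ by $t^\alpha\mapsto\xi(\alpha)$.

\begin{proposition}\label{prop: difference}
Let $f(x)=\phi(x)x^n$, where $n\in\bbN$ and $\phi$ is a weight. Choose a power
$q$ of $p$ which is a period of $\phi$, and an integer $m>g(n+1)$. For
$\ba\in\sA_\fra^g$, put $D(t)=\prod_{i=1}^g(1-t^{q\alpha_i})^m$.
\begin{enumerate}
\item The series $Q(t)=D(t)\Li_{f,\ba}(t)$ is a polynomial with algebraic
coefficients.
\item If $D(\xi)\neq0$, then $\zeta_\ba(\xi,\phi,s)$ converges absolutely for
$\Re s>1$ and extends to an entire function, and
$\zeta_\ba(\xi,\phi,-n)=Q(\xi)/D(\xi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\sgn(\ba)\neq0$. By \eqref{eq: half-open}, the set
$\breve\sigma_\ba\cap\fra$ is a finite disjoint union of sets
$\beta+\bbN q\alpha_1+\dots+\bbN q\alpha_g$ with $\beta\in\fra_+$. The factor
$w_\ba(\alpha)\phi(N_\fra(\alpha))$ is constant on each of them. It suffices to
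treat one such set, with this constant and the monomial $t^\beta$ removed.
Write $T_i=t^{q\alpha_i}$, and for $u\in\bbR_{\geq0}^g$ and $s\in\bbC$ put
\[
  h_s(u)=N\fra^{s}\prod_{l=1}^g
    \Bigl(\tau_l(\beta)+q\sum_{i=1}^gu_i\tau_l(\alpha_i)\Bigr)^{-s}.
\]
The series to be studied is $\sum_{\nu\in\bbN^g}h_s(\nu)T^\nu$. It gives the
formal series for $s=-n$, and the Dirichlet series for $T_i=\xi(q\alpha_i)$.

Each of the $g$ affine forms in $h_s$ has positive coefficients, so it lies
between two positive multiples of $1+|u|$. By the Leibniz rule,
\begin{equation}\label{eq: decay}
  \partial_i^rh_s(u)=O\bigl((1+|u|)^{-g\Re s-r}\bigr)\qquad(r\in\bbN),
\end{equation}
locally uniformly in $s$. The case $r=0$ gives absolute convergence for
$\Re s>1$. Now multiply by $D$:
\begin{equation}\label{eq: Euler}
  \prod_{i=1}^g(1-T_i)^m\sum_{\nu\in\bbN^g}h_s(\nu)T^\nu
  =\sum_{\nu\in\bbN^g}b_s(\nu)T^\nu,
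\end{equation}
where
\[
  b_s(\nu)=\sum_{j}h_s(\nu-j)\prod_{i=1}^g(-1)^{j_i}\binom{m}{j_i},
  \qquad 0\leq j_i\leq\min(m,\nu_i).
\]
Each $b_s(\nu)$ is entire in $s$. All but finitely many $\nu$ have a coordinate
$\nu_i\geq m$. For such $\nu$ and $i$, the sum over $j_i$ is a complete $m$-th
difference
\[
  \sum_{j_i=0}^m(-1)^{j_i}\binom{m}{j_i}h_s(u-j_ie_i)
  =\int_{[0,1]^m}\partial_i^mh_s\bigl(u-(y_1+\dots+y_m)e_i\bigr)\,dy,
\]
with $u=\nu-\sum_{l\neq i}j_le_l$. All points occurring here lie in
$\bbR^g_{\geq0}$, at bounded distance from $\nu$.

For $s=-n$, the function $h_s$ is a polynomial in $u$ of degree $gn<m$, so
these differences vanish. The right side of \eqref{eq: Euler} is then a finite
sum, which proves (1). For general $s$, the bound \eqref{eq: decay} gives
$b_s(\nu)=O((1+|\nu|)^{-g\Re s-m})$. Hence at $T_i=\xi(q\alpha_i)$ the right
side of \eqref{eq: Euler} converges locally uniformly on the half-plane
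$\Re s>1-m/g$, which contains $-n$. Dividing by $D(\xi)$ gives the continuation
to this half-plane and the value at $-n$. As $m$ may be taken arbitrarily
large, this proves (2).
\end{proof}

\subsection{The Polylogarithm Class}

For a tuple $\ba=(\alpha_i)$ of elements of $\sA_\fra$, of any finite length,
let $\wh A_\ba$ be the $p$-adic completion of the ring obtained from
$\cO_K[t^\alpha\mid\alpha\in\fra]$ by inverting all $1-t^{\alpha_i}$. Put
$\wh U^\fra_\ba=\Sp(\wh A_\ba\otimes_{\cO_K}K)$. The space $\wh U_K$ of
\S\ref{sec: intro} is admissibly covered by the affinoids $\wh U^\fra_\alpha$,
for all $\fra$ and all $\alpha\in\sA_\fra$, and
$\wh U^\fra_\ba=\bigcap_i\wh U^\fra_{\alpha_i}$.

For a formal series $G=\sum_{\alpha\in\fra_+}a_\alpha t^\alpha$ with bounded
coefficients in $K$, put $\|G\|=\sup_\alpha|a_\alpha|_p$. Let $\cR_\ba$ be the
space of those $G$ for which $Q=DG$ is a polynomial for some finite product $D$
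of factors $1-t^{p^j\alpha_i}$ with $j\in\bbN$.

\begin{lemma}\label{lem: continuation}
The map $G\mapsto Q/D$ extends uniquely to a continuous linear map from the
$\|\cdot\|$-closure of $\cR_\ba$ to the ring of rigid analytic functions on
$\wh U^\fra_\ba$. These maps are compatible with enlarging $\ba$, and with the
substitutions $t^\alpha\mapsto t^{x\alpha}$ for $x\in F_+^\times$.
\end{lemma}

\begin{proof}
Since $1-t^{p^j\alpha_i}\equiv(1-t^{\alpha_i})^{p^j}\bmod p$, the polynomial
$D$ is a unit of $\wh A_\ba$. If $\|G\|\leq1$, then $Q=DG$ has coefficients in
$\cO_K$, so $Q/D\in\wh A_\ba$. Thus the map is bounded on $\cR_\ba$, and it
extends because its target is complete. The compatibilities are clear on
$\cR_\ba$ and pass to the closure.
\end{proof}

Let $\ba\in\sA_\fra^g$. We have $\|\Li_{f,\ba}\|\leq\|f\|$, and
$\Li_{f,\ba}\in\cR_\ba$ when $f$ is a weight, by
Proposition \ref{prop: difference}(1). As the weights are dense, every
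$\Li_{f,\ba}(t)$ defines a rigid analytic function on $\wh U^\fra_\ba$, which
depends linearly and continuously on $f$.

The family of series $(\Li_{f,\ba})_{\fra,\ba}$ is alternating in $\ba$. It
satisfies the \v Cech cocycle relation by \eqref{eq: cocycle}, and the
substitution $t^\alpha\mapsto t^{x\alpha}$ carries $\Li_{f,\ba}$ to
$\Li_{f,x\ba}$. By Lemma \ref{lem: continuation}, the rigid analytic functions
have the same three properties, so they form an $F_+^\times$-invariant \v Cech
cocycle. The \v Cech complex of sheaves is an equivariant resolution of the
structure sheaf, and hence maps to any injective resolution. An invariant
cocycle therefore defines a class in equivariant cohomology, compatibly with
pullback.

\begin{definition}\label{def: class}
We let $\Li_f(t)\in H^{g-1}(\wh U_K/F_+^\times,\sO_{\wh U_K})$ be the class of
this cocycle. For $k\in\bbZ$, the \emph{$p$-adic polylogarithm}
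$\Li^{(p)}_k(t)$ is $\Li_f(t)$ for the function $f$ equal to $x^{-k}$ on
$\bbZ_p^\times$ and to $0$ on $p\bbZ_p$.
\end{definition}

\begin{remark}
For this $f$, the series $\Li_{f,\ba}(t)$ is
$\sgn(\ba)N\fra^k\sum N(\alpha)^{-k}t^\alpha$, summed over the
$\alpha\in\breve\sigma_\ba\cap\fra$ with $\fra^{-1}\alpha$ prime to $p$. This
is the series of \cite[Definition 5.2]{BHYY22}. There too it is made into a
function by writing it as a $\|\cdot\|$-limit of elements of $\cR_\ba$. The two
cocycles are thus identical.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Theorem}\label{sec: main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we evaluate the polylogarithm on a fundamental cycle and then
prove Theorem \ref{thm: intro}.

\subsection{Values at Torsion Points}

Let $\xi$ be a torsion point of $\bbT^\fra$ whose order is not a power of $p$.
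It lies in $\wh U^\fra_\alpha$ if and only if $|1-\xi(\alpha)|_p=1$, that is,
if and only if the order of $\xi(\alpha)$ is not a power of $p$. The set
$V_\xi$ of such $\alpha\in\sA_\fra$ is $\Delta_\xi$-stable. It is nonempty
because $\sA_\fra$ generates $\fra$. We apply \S\ref{subsec: cycle} to
$(\Gamma,V)=(\Delta_\xi,V_\xi)$ and choose a fundamental cycle $z$.

The equivariant cohomology of the point $\xi=\Sp K(\xi)$ is the group
cohomology of $\Delta_\xi$ with coefficients in $K(\xi)$. It is computed by
$\Hom_{\Delta_\xi}(C_\bullet(V_\xi),K(\xi))$, and the invariant \v Cech complex
of our covering, restricted to $\xi$, is the alternating part of this complex.
The pullback of $\Li_f(t)$ is therefore the class of the cochain
$\ba\mapsto\Li_{f,\ba}(\xi)$. By \eqref{eq: equivalence}, pairing with the
fundamental class gives a canonical isomorphism
\[
  H^{g-1}(\Delta_\xi,K(\xi))\cong H^{g-1}(Y,K(\xi))\cong K(\xi).
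\]
The \emph{value} of $\Li_f(t)$ at $\xi$ is the image of its pullback, that is,
\begin{equation}\label{eq: value}
  \Li_f(\xi)=\sum_\ba z_\ba\Li_{f,\ba}(\xi).
\end{equation}
This finite sum is linear and continuous in $f$. It depends only on the orbit
of $\xi$. Indeed, the cocycle is invariant, and an element of $F_+^\times$ acts
on $Y$ by a translation, so it carries fundamental cycles to fundamental
cycles.

\begin{theorem}\label{thm: value}
Let $\xi$ be as above, let $\phi$ be a weight, and let $f(x)=\phi(x)x^n$ with
$n\in\bbN$. Then $\cL(\xi,\phi,s)$ extends to an entire function, and
\[
  \Li_f(\xi)=\cL(\xi,\phi,-n)\in\ol\bbQ.
\]
\end{theorem}

\begin{proof}
For $\ba\in V_\xi^g$, the polynomial $D$ of Proposition \ref{prop: difference}
does not vanish at $\xi$. Hence $\zeta_\ba(\xi,\phi,s)$ is entire, and its
value at $-n$ is the algebraic number $Q(\xi)/D(\xi)$. By construction, this
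number is also $\Li_{f,\ba}(\xi)$. For $\Re s>1$, collect the terms of the
Dirichlet series into $\Delta_\xi$-orbits. Then \eqref{eq: domain} gives
\[
  \sum_\ba z_\ba\zeta_\ba(\xi,\phi,s)=\cL(\xi,\phi,s).
\]
Continue to $s=-n$ and compare with \eqref{eq: value}.
\end{proof}

\begin{remark}
In \cite[Lemma 5.3]{BHYY22} the value is given by \eqref{eq: value} with $z$
replaced by $z'=\sum\sgn(\ba)\ba$. That sum is over the cones, modulo
$\Delta_\xi$, of a Shintani decomposition
$\bbR^g_+=\coprod\breve\sigma_\ba$ with generators in $V_\xi$. The result is
the same. Indeed, $z'$ satisfies \eqref{eq: domain} by definition, so the proof
above applies to it. The two values thus agree when $f$ is a weight, and by
continuity they agree for all $f$.
\end{remark}

\subsection{The Formula for the $p$-adic $L$-function}

From now on, $\chi$ is primitive of conductor $\frg$, and $\frg$ divides no
power of $(p)$. The order of a primitive $\frg$-torsion point is then not a
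power of $p$. For a point of order $p^r$ would be $(\frg+(p^r))$-torsion, and
$\frg+(p^r)\supsetneq\frg$.

\begin{theorem}\label{thm: main}
For every $k\in\bbZ$,
\[
  L_p(\chi\omega_p^{1-k},k)=\sum_{\xi\in\sT_0[\frg]}c_\chi(\xi)\Li^{(p)}_k(\xi).
\]
\end{theorem}

\begin{proof}
Extend functions on $\bbZ_p^\times$ by zero to $\bbZ_p$. In particular every
power of $\omega_p$, including the zeroth, becomes a weight vanishing on
$p\bbZ_p$. For $s\in\bbZ_p$, put
\[
  f_s(x)=\omega_p(x)^{-k}\langle x\rangle^{-s},\qquad
  \Lambda(s)=\sum_{\xi\in\sT_0[\frg]}c_\chi(\xi)\Li_{f_s}(\xi).
\]
In the expansion
$f_s(x)=\sum_{j}s^j\omega_p(x)^{-k}(-\log_p\langle x\rangle)^j/j!$, the
coefficient of $s^j$ has supremum norm at most $|(2p)^j/j!|_p$, which tends to
zero. Since \eqref{eq: value} is linear and continuous in $f$, the function
$\Lambda$ is analytic on $\bbZ_p$.

For $n\in\bbN$ we have $f_{-n}(x)=\omega_p(x)^{-k-n}x^n$. So
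Theorem \ref{thm: value} and Proposition \ref{prop: Fourier} give
\begin{align*}
  \Lambda(-n)&=L(\chi,\omega_p^{-k-n},-n)\\
  &=L(\chi\omega_p^{-k-n},-n)
    \prod_{\frp\mid p}\bigl(1-\chi\omega_p^{-k-n}(\frp)N\frp^n\bigr).
\end{align*}
The second equality holds because the weighted series is the Dirichlet series
of $\chi\omega_p^{-k-n}$ restricted to the ideals prime to $p$. This is
\eqref{eq: interpolation} for the character $\chi\omega_p^{1-k}$. Hence
$L_p(\chi\omega_p^{1-k},s)$ exists and equals $\Lambda(s)$. Finally
$f_k(x)=x^{-k}$ on $\bbZ_p^\times$, so the theorem is the case $s=k$.
\end{proof}

It remains to index the sum by ray classes. For a character $\xi$ of $\fra$
and an integral ideal $\frb$ prime to $\frg$, let $\xi^\frb$ be the restriction
of $\xi$ to $\fra\frb$. The next statement is in \cite[\S5.2]{BHYY22}. We prove
the bijection by means of the different $\frd$ of $F$.

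\begin{lemma}\label{lem: torsor}
Let $\xi$ be a primitive $\frg$-torsion point of $\bbT^\fra$. Then
$\frb\mapsto\xi^\frb$ induces a bijection $\Cl_F^+(\frg)\to\sT_0[\frg]$, and
$g(\chi,\xi^\frb)=\chi(\frb)^{-1}g(\chi,\xi)$.
\end{lemma}

\begin{proof}
For a fractional ideal $\frc$, let $\theta_\frc$ be the character
$\alpha\mapsto\exp(2\pi i\Tr\alpha)$ of $\frc\frg^{-1}\frd^{-1}$. It is
$\frh$-torsion if and only if $\frh\frc\subset\frg$. So it is a primitive
$\frg$-torsion point exactly when $\frc$ is integral and prime to $\frg$. For
two such ideals and $x\in F_+^\times$, the equation
$(\theta_{\frc'})^x=\theta_\frc$ means that $\frc'=x\frc$ and
$(x-1)\frc\subset\frg$. Such an $x$ exists exactly when $\frc$ and $\frc'$ lie
in the same narrow ray class modulo $\frg$.

Any torsion character of any fractional ideal $\fra'$ has the form
$\alpha\mapsto\exp(2\pi i\Tr(u\alpha))$ with $u\in F$. As $u$ matters only
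modulo $(\fra'\frd)^{-1}$, we may take it totally positive. The character is
then $(\theta_\frc)^u$ with $\frc=u\fra'\frg\frd$. Hence
$\frc\mapsto\theta_\frc$ induces a bijection $\Cl^+_F(\frg)\to\sT_0[\frg]$. If
$\xi=(\theta_\frc)^u$, then $\xi^\frb=(\theta_{\frb\frc})^u$, which proves the
first claim.

The second claim holds because the inclusion induces an isomorphism
$\fra\frb/\frg\fra\frb\cong\fra/\frg\fra$, under which
$\chi_{\fra\frb}=\chi(\frb)^{-1}\chi_\fra$.
\end{proof}

\begin{corollary}\label{cor: main}
For every primitive $\frg$-torsion point $\xi$ and every $k\in\bbZ$,
\[
  L_p(\chi\omega_p^{1-k},k)=\frac{g(\chi,\xi)}{N\frg}
  \sum_{\frb\in\Cl_F^+(\frg)}\chi(\frb)^{-1}\Li^{(p)}_k(\xi^\frb).
\]
\end{corollary}

\begin{proof}
Reindex the sum in Theorem \ref{thm: main} by Lemma \ref{lem: torsor}.
\end{proof}

\end{document}
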